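\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\bits}[1]{\{0,1\}^{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hmin}{\mathrm{H}_{\infty}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Elect}{\mathrm{Elect}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}

\title{\textbf{Sumset Extractors by Veto: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

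\begin{document}
\maketitle

\begin{abstract}
Chattopadhyay and Liao (STOC 2022) gave an explicit extractor for the sum of two independent $n$-bit sources of min-entropy $k\ge\poly(\log n)$, with error $n^{-\Omega(1)}$ and $k^{\Omega(1)}$ output bits. We give a short proof of their theorem in which the only imported constructions are two linear seeded extractors.

The extractor for non-oblivious bit-fixing sources is replaced by a voting rule, ``elect the first candidate whom nobody vetoes'', which we analyze by inclusion-exclusion. The affine correlation breaker is replaced by a one-line recursion, which we analyze by a single induction. The resulting extractor has error $1/n$ and outputs $k-\poly(\log n)$ bits.
\end{abstract}

\section{Introduction}
Randomized algorithms are designed for uniform bits, but the randomness available to them is often only hard to guess. The usual measure of this is the \emph{min-entropy} $\hmin(\bX)=-\log\max_x\Pr[\bX=x]$, and a distribution on $\bits{n}$ with min-entropy at least $k$ is an \emph{$(n,k)$-source}. No single function turns every $(n,n-1)$-source into a nearly fair bit, so one either supplies a short random seed or restricts the class of sources. We are concerned with the following class, due to Chattopadhyay and Li~\cite{CL16a}.

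\begin{definition}
An \emph{$(n,k,2)$-sumset source} is a sum $\bA+\bB$ over $\mathbb{F}_2^n$ of two independent $(n,k)$-sources. A function $\Ext:\bits{n}\to\bits{m}$ is an \emph{extractor} for these sources with error $\eps$ if $\Ext(\bA+\bB)$ is always within statistical distance $\eps$ of uniform. It is \emph{explicit} if it runs in polynomial time.
\end{definition}

This class contains both pairs of independent sources and affine sources. Polylogarithmic entropy was reached for the former by Chattopadhyay and Zuckerman~\cite{CZ19}, for the latter by Li~\cite{Li16}, and for sums of a large constant number of sources in~\cite{CL16a}. Chattopadhyay and Liao~\cite{CL22} then handled two summands. Their main theorem provides, for some constant $C$ and every $k\ge\log^C n$, an explicit extractor for $(n,k,2)$-sumset sources with error $n^{-\Omega(1)}$ and output length $k^{\Omega(1)}$.

Later constructions improve other ranges of the parameters. Li~\cite{Li23} reached entropy $O(\log n)$ with constant error. Doron and Goodman~\cite{DG26} obtained error $2^{-n^{\Omega(1)}}$ at entropy $n^{1-c}$ for a small $c>0$, and Li~\cite{Li26} obtained exponentially small error at every constant entropy rate. None of these three statements implies the main theorem of~\cite{CL22}.

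We give a simpler proof of that theorem, in the following stronger form.

\begin{THM}\label{thm:main}
For every large enough $n$ and every positive integer $m\le n-\log^{25}n$ there is an explicit function $\Ext:\bits{n}\to\bits{m}$ with the following property. If $\bA,\bB\in\bits{n}$ are independent, $\hmin(\bA)\ge m+\log^{25}n$ and $\hmin(\bB)\ge\log^{25}n$, then
$$(\Ext(\bA+\bB),\bB)\approx_{1/n}(\bU_m,\bB).$$
\end{THM}

For $k\ge\log^{26}n$ we may take $m=\lfloor k-\log^{25}n\rfloor\ge k/2$, which gives the main theorem of~\cite{CL22}. We have not optimized the exponent. We do not reprove the constant-error variant for almost logarithmic entropy in~\cite{CL22}, which has been superseded by~\cite{Li23}.

\subsection{Comparison with Earlier Proofs}
The proof in~\cite{CL22} has three parts in addition to seeded extractors, and we know of no later proof that dispenses with them.
\begin{itemize}
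\item \emph{An affine correlation breaker.} It is derived from the correlation breaker of~\cite{Li19} by a reduction in two phases. We use the recursion~(\ref{eq:recursion}) and analyze it from scratch.
\item \emph{A somewhere random sampler}~\cite{BDT17}, built from Zuckerman's disperser~\cite{Zuc07}. We add two strings to form each vote.
\item \emph{An extractor for non-oblivious bit-fixing sources}~\cite{CZ19,Li16}, applied after the lemma of~\cite{AGM03}. It rests on a derandomization of the Ajtai--Linial function~\cite{AL93} and on Braverman's theorem~\cite{Bra10}. Meka~\cite{Mek17} and Ivanov and Viola~\cite{IV24} improved and simplified such resilient functions, still starting from the Ajtai--Linial design. We use a rule that reads each vote once and needs no derandomization.
\end{itemize}
What we import are two ordinary seeded extractors (Lemmas~\ref{lem:rrv} and~\ref{lem:li}) and the Bonferroni inequalities.

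\subsection{Ideas from Earlier Work}
The plan of creating limited independence and then running a coin-flipping protocol comes from~\cite{Li15,CZ19}. Taking the seeds to be \emph{linear} functions of the sum, and using one summand to avoid the bad seeds of the other, is the central idea of~\cite{CL22}. Adding several strings so that one good string suffices is from~\cite{BDT17}.

Our recursion is a form of alternating extraction~\cite{DP07}, carried out with linear extractors as in~\cite{Li16}. Letting the bits of a label steer the extraction goes back to~\cite{Li13,Coh15,CGL16}. Our induction step is the independence-merging argument of~\cite{CS16,CL16b,CGL21}.

The voting rule is a tribes function~\cite{BL85} on heavily biased bits, and it resembles Feige's lightest-bin protocol~\cite{Fei99}. Outputting the string held by an elected leader is a known way to extract; see for example~\cite{CGRS24}. Truncated inclusion-exclusion under limited independence appears in~\cite{EGLNV98}, and for resilient functions in~\cite{Mek17}.

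Our contribution is to arrange the corrupted votes in a small square, where the veto rule is enough, and to shrink the correlation breaker to one recursion.

\section{Overview of Proofs}
Let $\bX=\bA+\bB$. A linear seeded extractor with seed length $O(\log n)$ gives $N=\poly(n)$ linear maps $L_1,\dots,L_N$ such that $L_i(\bB)$ is nearly uniform for most $i$.

\subsection{Breaking Correlations}
For every label $u=(i,j,z)$ we compute a string $F_u(\bX)$. We start from a prefix of $L_i(\bX)$ and repeatedly use the current string as a seed to extract the next one. Most rounds extract from $\bX$. A few \emph{short} rounds, whose positions encode $u$, extract from the short string $L_i(\bX)$.

By linearity, each string is the sum of a contribution from $\bA$ and one from $\bB$. The analysis draws fresh randomness from $\bA$ and $\bB$ in turn. For any other label $v$, some round is short for $v$ but not for $u$. In that round we can afford to reveal the entire input of $v$, so the string of $u$ becomes independent of the string of $v$. It remains so in all later rounds.

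Consequently, for a typical fixing of $\bB$ there is a small set $Q\subseteq[N]$ such that every $F_{(i,j,z)}$ with $i\notin Q$ is almost uniform given prefixes of any $O(\log^2 N)$ other strings.

\subsection{Electing a Leader}
View $[N]$ as a set of candidates. The vote of $j$ on $i$ is the sum of prefixes of $F_{(i,j,0)}$ and $F_{(j,i,1)}$, so it is corrupted only when \emph{both} $i$ and $j$ lie in $Q$. A vote counts as a veto with probability roughly $(\ln N)/N$, tuned so that about $\log N$ candidates receive no veto. The first of these is elected, and we output its string.

All votes on a candidate outside $Q$ are sound. A candidate inside $Q$ still faces $N-|Q|$ sound votes, so the corrupted votes can at most double its chance of surviving. Hence a member of $Q$ is rarely elected. Every event in this argument says that none of a list of rare events occurs, and limited independence determines such probabilities accurately.

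\paragraph{Organization.} Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:ext} proves Theorem~\ref{thm:main} from two lemmas, one on the correlation breaker and one on the election. These are proved in Sections~\ref{sec:breaker} and~\ref{sec:elect}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
Logarithms are binary, $[N]=\{1,\dots,N\}$, and $\bits{n}$ is identified with $\mathbb{F}_2^n$. Random variables are set in boldface, and $\bU$ or $\bU_m$ is a uniform string independent of everything else. Statistical distance is written $\Delta(\cdot\,;\cdot)$, and $\approx_\delta$ means distance at most $\delta$.

We abbreviate $(\bW,\bZ)\approx_\delta(\bU,\bZ)$ as $(\bW\approx_\delta\bU)\mid\bZ$. Equivalently, $\Ex_{z\sim\bZ}\Delta(\bW|_{\bZ=z};\bU)\le\delta$. This relation is preserved when we add a function of $\bZ$ to $\bW$, truncate $\bW$, or replace $\bZ$ by a function of $\bZ$. If each of $s$ strings is $\delta$-close to uniform given the preceding ones, then together they are $s\delta$-close to uniform.

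\subsection{Seeded Extractors}
\begin{definition}
A function $E:\bits{n}\times\bits{d}\to\bits{m}$ is a \emph{strong $(k,\eps)$-extractor} if $\Ex_{s\sim\bU_d}\Delta(E(\bX,s);\bU_m)\le\eps$ for all $(n,k)$-sources $\bX$. It is \emph{linear} if each map $E(\cdot,s)$ is linear over $\mathbb{F}_2$.
\end{definition}

Appending unused bits to the seed preserves both properties. The first extractor we need is Trevisan's, instantiated with a linear code and the weak designs of Raz, Reingold and Vadhan.

\begin{lemma}[\cite{Tre01,RRV02}]\label{lem:rrv}
There is a constant $c_1\ge1$ such that for all $m\le n$, $\eps\in(0,1/2)$ and $d\ge c_1\log^3(n/\eps)$ there is a linear strong $(m+2d,\eps)$-extractor $\bits{n}\times\bits{d}\to\bits{m}$ computable in time $\poly(n,d)$.
\end{lemma}

The second has a larger error but a logarithmic seed.

\begin{lemma}[\cite{Li16}]\label{lem:li}
There is a constant $c_2\ge2$ such that whenever $c_2\log^8n\le k\le n$ there is an explicit linear strong $(k,n^{-2})$-extractor on $n$-bit inputs with seed length at most $c_2\log n$ and output length $\lfloor\sqrt{k}\rfloor$.
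\end{lemma}

\subsection{Transcripts}
Let $\bP,\bP'$ be independent. A \emph{transcript} is a list $\bZ$ in which each entry is a function of the earlier entries and just one of $\bP,\bP'$. The event $\bZ=z$ is the intersection of an event about $\bP$ and an event about $\bP'$, so $\bP$ and $\bP'$ remain independent given $\bZ=z$.

\begin{lemma}\label{lem:step}
Let $\bZ$ be a transcript of at most $\lambda$ bits, and let $\bS$ be a function of $(\bP',\bZ)$ with $(\bS\approx_\delta\bU_d)\mid\bZ$. Let $E$ be a strong $(k,\eps)$-extractor with seed length $d$, and let $M$ be a function with $\hmin(M(\bP))\ge k+\lambda+\log(1/\eps)$. Then
$$\big(E(M(\bP),\bS)\approx_{\delta+2\eps}\bU\big)\mid(\bP',\bZ).$$
\end{lemma}
\begin{proof}
Let $f_z(s)\in[0,1]$ be the distance of $E(M(\bP)|_{\bZ=z},s)$ from uniform. As $\bP$ and $\bP'$ are independent given $\bZ$, the distance to be bounded equals $\Ex f_{\bZ}(\bS)$, which is at most $\Ex f_{\bZ}(\bU_d)+\delta$. The values $z$ of probability below $\eps2^{-\lambda}$ have total probability at most $\eps$. For any other $z$ we have $\hmin(M(\bP)|_{\bZ=z})\ge k$, and so $\Ex f_z(\bU_d)\le\eps$.
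\end{proof}

\subsection{Inclusion-Exclusion}
\begin{lemma}[cf.~\cite{EGLNV98}]\label{lem:ie}
Let $G_1,\dots,G_K$ be events, let $r$ be a positive integer, and let $p_1,\dots,p_K\in[0,1]$ satisfy $\sum_ip_i\le r/6$. Suppose that $\big|\Pr[\bigcap_{i\in I}G_i]-\prod_{i\in I}p_i\big|\le\gamma$ whenever $1\le|I|\le r$. Then
$$\Big|\Pr[\text{no }G_i\text{ occurs}]-\prod_i(1-p_i)\Big|\le K^r\gamma+2^{1-r}.$$
\end{lemma}
\begin{proof}
Put $\sigma_j=\sum_{|I|=j}\Pr[\bigcap_{i\in I}G_i]$ and $\sigma'_j=\sum_{|I|=j}\prod_{i\in I}p_i$. By the Bonferroni inequalities, the probability that no $G_i$ occurs is within $\sigma_r$ of $\sum_{j<r}(-1)^j\sigma_j$. Applied to independent events, they show that $\prod_i(1-p_i)$ is within $\sigma'_r$ of $\sum_{j<r}(-1)^j\sigma'_j$. So the difference is at most $\sum_{j=1}^r|\sigma_j-\sigma'_j|+2\sigma'_r$. There are at most $K^r$ nonempty sets of size at most $r$, and $\sigma'_r\le(r/6)^r/r!\le(e/6)^r\le2^{-r}$.
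\end{proof}

\section{Extractors for Sum of Two Sources}\label{sec:ext}
For the rest of the paper, $n$ is large and
\begin{gather*}
\nu=\lceil c_2\log n\rceil,\qquad N=2^\nu,\qquad t=100\nu^2,\qquad a=2\nu+1,\qquad \ell=4a+1,\\
\eps=N^{-10t},\qquad d=\lceil c_1\log^3(n/\eps)\rceil,\qquad D=10t\ell d.
\end{gather*}
Thus $n^2\le N\le\poly(n)$, $d=\Theta(\log^9n)$ and $D=\Theta(\log^{12}n)$. We assume $m\ge d$; for smaller $m$, construct $d$ bits and truncate. In either case the hypotheses of Theorem~\ref{thm:main} give
\begin{equation}\label{eq:entropy}
\hmin(\bA)\ge m+D\qquad\text{and}\qquad\hmin(\bB)\ge D^2.
\end{equation}
A \emph{label} is a triple $u=(i,j,z)\in[N]\times[N]\times\{0,1\}$, also read as a string in $\bits{a}$. We call $i$ the \emph{index} of $u$. A bar over a string denotes its first $d$ bits.

\begin{lemma}[main lemma]\label{lem:main}
There is an explicit family of functions $F_u:\bits{n}\to\bits{m}$, one per label, with the following property. Let $\bA,\bB$ be independent and satisfy~(\ref{eq:entropy}). Call $i\in[N]$ \emph{good for} $b\in\bits{n}$ if
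\begin{equation}\label{eq:good}
\big(F_u(\bA+b)\approx_{N^{-4t}}\bU_m\big)\mid\{\overline{F}_v(\bA+b)\}_{v\in T}
\end{equation}
for every label $u$ with index $i$ and every set $T$ of at most $2t$ labels other than $u$. Let $Q_b$ be the set of indices that are not good for $b$. Then $\Ex_{b\sim\bB}|Q_b|\le3N/n^2$.
\end{lemma}

\begin{lemma}[election lemma]\label{lem:elect}
There is an explicit function $\Elect$, which takes \emph{votes} $\bV_{ij}\in\bits{d}$ for distinct $i,j\in[N]$ and \emph{messages} $\bR_i\in\bits{m}$ for $i\in[N]$, with the following property. Let $Q\subseteq[N]$. Suppose that any $t$ or fewer votes $\bV_{ij}$ with $(i,j)\notin Q\times Q$, together with any one message $\bR_i$ with $i\notin Q$, are jointly $N^{-3t}$-close to uniform. Then the output of $\Elect$ is $(5\nu|Q|+2)/N$-close to $\bU_m$.
\end{lemma}

We deduce the theorem from these two lemmas before proving them.

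\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Ext(x)$ be the value of $\Elect$ on
$$V_{ij}=\overline{F}_{(i,j,0)}(x)+\overline{F}_{(j,i,1)}(x)\quad(i\ne j),\qquad R_i=F_{(i,i,0)}(x).$$
This takes polynomial time, and no label is used twice.

Fix $\bB=b$ and let $x=\bA+b$. Take at most $t$ votes outside $Q_b\times Q_b$ and a message $\bR_i$ with $i\notin Q_b$. Each of these votes has a summand whose index is good. By~(\ref{eq:good}), that summand is $N^{-4t}$-close to uniform given all the other summands of the chosen votes. Hence each vote is $N^{-4t}$-close to uniform given the other votes. Again by~(\ref{eq:good}), $\bR_i$ is $N^{-4t}$-close to uniform given all the chosen votes. The joint distance from uniform is therefore at most $(t+1)N^{-4t}\le N^{-3t}$.

So Lemma~\ref{lem:elect} applies with $Q=Q_b$. Averaging over $b$, the error is at most
$$\Ex_{b\sim\bB}\frac{5\nu|Q_b|+2}{N}\le\frac{15\nu+2}{n^2}\le\frac1n.\qedhere$$
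\end{proof}

To prove the main lemma we use the following correlation breaker, which is constructed in Section~\ref{sec:breaker}.

\begin{lemma}[correlation breaker]\label{lem:breaker}
For any explicit linear maps $L_1,\dots,L_N:\bits{n}\to\bits{D}$ there is an explicit family $F_u:\bits{n}\to\bits{m}$ with the following property. Let $\bA,\bB$ be independent, with $\hmin(\bA)\ge m+D$ and $\hmin(\bB)\ge3tD$, and suppose that $L_i(\bB)$ is exactly uniform. Then for every label $u$ with index $i$ and every set $T$ of at most $2t$ labels other than $u$,
$$\big(F_u(\bA+\bB)\approx_{2\ell\eps}\bU_m\big)\mid\big(\bB,\{\overline{F}_v(\bA+\bB)\}_{v\in T}\big).$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take the extractor of Lemma~\ref{lem:li} for entropy $D^2$, pad its seed to $\nu$ bits, and let $L_i$ be the linear map given by the $i$-th seed. Let $F_u$ be given by Lemma~\ref{lem:breaker}. The numbers $\eta_i=\Delta(L_i(\bB);\bU_D)$ have average at most $n^{-2}$, so it suffices to show that for each $i$,
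\begin{equation}\label{eq:bad}
\Pr_{b\sim\bB}[i\in Q_b]\le2\eta_i+n^{-2}.
\end{equation}
If $L_i$ is not onto, then $\eta_i\ge1/2$ and~(\ref{eq:bad}) is trivial.

Otherwise we modify $\bB$ so that each fiber of $L_i$ has mass exactly $2^{-D}$. On a fiber that is too heavy, scale the probabilities down. On a fiber that is too light, spread the missing mass evenly. The resulting distribution $\bB^*$ is $\eta_i$-close to $\bB$, and $L_i(\bB^*)$ is uniform. Each fiber has $2^{n-D}$ points, so no point gains more than $2^{-n}$. Hence $\hmin(\bB^*)\ge D^2-1\ge3tD$.

Apply Lemma~\ref{lem:breaker} to $\bA$ and an independent copy of $\bB^*$. By Markov's inequality, a given pair $(u,T)$ violates~(\ref{eq:good}) with probability at most $2\ell\eps N^{4t}$ over $b\sim\bB^*$. There are at most $2N(2N^2)^{2t}\le N^{5t}$ pairs in which $u$ has index $i$. Therefore
$$\Pr_{b\sim\bB^*}[i\in Q_b]\le2\ell\eps N^{9t}=2\ell N^{-t}\le n^{-2}.$$
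The set $Q_b$ is determined by $\bA$ and $b$, without reference to the distribution of $\bB$. So passing from $\bB^*$ back to $\bB$ adds at most $\eta_i$, and~(\ref{eq:bad}) follows.
\end{proof}

\section{Construction of the Correlation Breaker}\label{sec:breaker}
This section proves Lemma~\ref{lem:breaker}. By Lemma~\ref{lem:rrv} there are linear strong extractors $E_1,\dots,E_\ell$ with $n$-bit inputs, $d$-bit seeds and error $\eps$, such that $E_h$ for $h<\ell$ extracts $d$ bits from entropy $3d$, and $E_\ell$ extracts $m$ bits from entropy $m+2d$.

Let $u\in\bits{a}$ be a label with index $i$. Round $h\in[\ell]$ is \emph{short for $u$} if $h=4s-2u_s$ for some $s\in[a]$. Short rounds are even. If $u_s\ne v_s$, then round $4s-2v_s$ is short for $v$ and not for $u$. Let $M_{u,h}(x)$ be $L_i(x)$, padded with zeros to $n$ bits, if round $h$ is short for $u$, and let $M_{u,h}(x)=x$ otherwise. Define
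\begin{equation}\label{eq:recursion}
W_{u,0}=\overline{L_i(x)},\qquad W_{u,h}=E_h\big(M_{u,h}(x),\,W_{u,h-1}\big)\quad(1\le h\le\ell),\qquad F_u(x)=W_{u,\ell}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:breaker}]
Run~(\ref{eq:recursion}) on $x=\bA+\bB$ for the labels in $T^+=T\cup\{u\}$, of which there are at most $3t$. By linearity,
$$\bW_{v,h}=E_h\big(M_{v,h}(\bA),\bW_{v,h-1}\big)+E_h\big(M_{v,h}(\bB),\bW_{v,h-1}\big).$$
Call the two terms the \emph{$\bA$-share} and the \emph{$\bB$-share} of $\bW_{v,h}$. The string $\bW_{v,0}$ splits into shares in the same way. We use the following notation.
\begin{itemize}
\item $\bH_h$ lists both shares of $\bW_{v,g}$ for all $v\in T^+$ and $g<h$, in order of increasing $g$. It is a transcript.
\item $T_h$ is the set of $v\in T$ for which some round $g\le h$ is short for $v$ and not for $u$. Thus $T_0=\emptyset$ and $T_\ell=T$.
\item $\bP_h$ is $\bB$ for even $h$ and $\bA$ for odd $h$.
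\end{itemize}
We show by induction on $h=0,\dots,\ell$ that
\begin{equation}\label{eq:invariant}
(\bW_{u,h}\approx_{2h\eps}\bU)\mid\big(\bP_{h-1},\,\bH_h,\,\{\overline{\bW}_{v,h}\}_{v\in T_h}\big).
\end{equation}
Since $\bP_{\ell-1}=\bB$, the case $h=\ell$ proves the lemma. The case $h=0$ holds because $L_i(\bB)$ is uniform and independent of $\bP_{-1}=\bA$.

Let $h\ge1$, and write $\bP=\bP_h=\bP_{h-2}$ and $\bP'=\bP_{h-1}$. Let $\bZ$ consist of the following, in order:
\begin{enumerate}
\item $\bH_{h-1}$;
\item the $\bP$-share of $\bW_{v,h-1}$, for $v\in T^+$;
\item $\bW_{v,h-1}$, for $v\in T_{h-1}$;
\item the first $d$ bits of the $\bP$-share of $\bW_{v,h}$, for $v\in T_{h-1}$;
\item $M_{v,h}(\bP)$ without its padding, for $v\in T_h\setminus T_{h-1}$.
\end{enumerate}

\emph{The seed is nearly uniform.} Given items 1 and 2, every $\bW_{v,h-1}$ with $v\in T^+$ is a function of $\bP'$. Items 2, 4 and 5 are functions of $\bP$ and earlier items. So $\bZ$ is a transcript, and the seed $\bW_{u,h-1}$ is a function of $(\bP',\bZ)$. Moreover, $\bZ$ is determined by $\bP$ and items 1 and 3, which are the variables conditioned on in~(\ref{eq:invariant}) for $h-1$. Hence $(\bW_{u,h-1}\approx_{2(h-1)\eps}\bU_d)\mid\bZ$.

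\emph{The source has enough entropy.} Items 1--4 take at most $3t(2h+1)d\le9t\ell d\le D-4d$ bits, and $\log(1/\eps)\le d$. Item 5 takes at most $2tD$ bits, and it is empty unless $h$ is even and not short for $u$. So the entropy hypothesis of Lemma~\ref{lem:step} holds in each of three cases.
\begin{itemize}
\item If $h$ is odd, the source $M_{u,h}(\bP)$ is $\bA$, and entropy $(m+2d)+(D-4d)+d\le m+D$ suffices.
\item If $h$ is short for $u$, the source is the padded uniform string $L_i(\bB)$, and entropy $3d+(D-4d)+d=D$ suffices.
\item Otherwise the source is $\bB$, and entropy $D+2tD\le3tD$ suffices.
\end{itemize}
By Lemma~\ref{lem:step}, the $\bP$-share of $\bW_{u,h}$ is $2h\eps$-close to uniform given $(\bP',\bZ)$.

\emph{Everything else is determined.} The pair $(\bP',\bZ)$ determines both shares of $\bW_{v,h-1}$ for all $v\in T^+$. It therefore determines $\bH_h$ and the $\bP'$-share of each $\bW_{v,h}$, including that of $\bW_{u,h}$. For $v\in T_h$ it also determines the first $d$ bits of the $\bP$-share of $\bW_{v,h}$: either they are listed in item 4, or they can be computed from item 5 and the seed $\bW_{v,h-1}$. This gives~(\ref{eq:invariant}) for $h$.
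\end{proof}

\section{Leader Election by Veto}\label{sec:elect}
This section proves Lemma~\ref{lem:elect}. Let $p$ be the largest multiple of $N^{-2}$ in $[0,1]$ for which $w:=(1-p)^{N-1}$ is at least $\nu/N$. It can be found in time $\poly(N)$ by trying all values. From $e^{-p(N-1)}\ge w\ge1/N$ we get $p\le\nu/N$. Raising $p$ by $N^{-2}$ multiplies $w$ by at least $(1-2N^{-2})^{N-1}\ge1/2$, so by maximality
$$\nu/N\le w\le2\nu/N.$$
We say that $j$ \emph{vetoes} $i$ if $V_{ij}$, read as an integer, is less than $p2^d$. Since $d\ge2\nu$, a uniform vote is a veto with probability exactly $p$. A candidate $i$ \emph{survives} if no $j\ne i$ vetoes it. The function $\Elect$ outputs $R_i$ for the smallest survivor $i$, or $0^m$ if there is none.

\begin{proof}[Proof of Lemma~\ref{lem:elect}]
Let $q=|Q|$. We may assume $q\le N/(2\nu)$, since otherwise the claimed bound exceeds $1$. Call the candidates outside $Q$ \emph{honest}. Fix a set $S\subseteq\bits{m}$ of density $\theta$. It suffices to show that the output lies in $S$ with probability at least $\theta-(5\nu q+2)/N$. Put $r=12\nu$ and $\gamma=2^{2-t}$.

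\emph{Step 1: a few candidates at a time.} Consider any list of distinct events ``$j$ vetoes $i$'' with $(i,j)\notin Q\times Q$, involving at most $r$ values of $i$. We allow one more event of the form ``$\bR_i\notin S$'' with $i$ honest. The list has at most $N^2$ events. Under uniform votes and messages they would be independent, with probabilities summing to at most $r\nu+1\le t/6$. By hypothesis, the probability of any intersection of at most $t$ of them is within $N^{-3t}$ of its value in the uniform case. By Lemma~\ref{lem:ie}, the probability that none of them occurs is within
$$N^{2t}N^{-3t}+2^{1-t}\le\gamma$$
of its value in the uniform case.

\emph{Step 2: candidates in $Q$ rarely survive.} A candidate $i\in Q$ survives only if none of the $N-q$ honest candidates vetoes it. By Step 1 and $pq\le1/2$, this has probability at most
$$(1-p)^{N-q}+\gamma\le\frac{w}{1-pq}+\gamma\le2w+\gamma\le\frac{5\nu}{N}.$$
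So the probability that some member of $Q$ survives is at most $5\nu q/N$.

\emph{Step 3: the first honest survivor.} List the honest candidates as $i_1<\dots<i_{N-q}$. Let $G_s$ be the event that $i_s$ survives, and let $G'_s$ be the event that $i_s$ survives and $\bR_{i_s}\in S$. Assign the values $w,\dots,w,\theta w$ to the events $G_1,\dots,G_{s-1},G'_s$. These values sum to at most $Nw\le r/6$. By Step 1, any intersection of at most $r$ of the events has probability within $\gamma$ of the product of their values.

Apply Lemma~\ref{lem:ie} to this list, once without $G'_s$ and once with it. Each application has error at most $N^r\gamma+2^{1-r}\le3N^{-12}$, because $N^r\gamma=2^{2-88\nu^2}$. Subtracting the two estimates gives
\begin{align*}
\Pr[G'_s\text{ occurs and none of }G_1,\dots,G_{s-1}\text{ does}]
&\ge(1-w)^{s-1}-(1-w)^{s-1}(1-\theta w)-6N^{-12}\\
&=\theta w(1-w)^{s-1}-6N^{-12}.
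\end{align*}
These events are disjoint for different $s$. Also $(1-w)^{N-q}\le e^{-\nu+1/2}\le1/N$. Summing over $s$, the probability that there is an honest survivor and the first one has its message in $S$ is at least
$$\theta\big(1-(1-w)^{N-q}\big)-6N^{-11}\ge\theta-\frac2N.$$
If in addition no member of $Q$ survives, then $\Elect$ outputs that message. Together with Step 2, this gives the required bound.
\end{proof}

\end{document}
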